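# Exact finite-size corrections to the extreme statistics of the gap in the random transverse Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the paramagnetic Griffiths phase, the gap of a random transverse Ising chain of length $L$ is expected to follow the Fréchet law. Numerical work has suggested that this law is approached as $\ln^\omega L/L$, with a non-universal $\omega$, and that the limiting correction differs in shape from that of independent variables. We solve the problem analytically, for the exact gap and for the gap given by the strong disorder renormalization group. We prove the Fréchet law, with its amplitude, for every dynamical exponent $z$. For a class of disorder that covers the whole Griffiths phase of the box distribution, we obtain the complete correction through order $1/L$. The exponent is $\omega=1$. The limiting shape is that of independent variables, but it is approached only as $1/\ln L$. Correlations nevertheless dominate the correction, since they enhance its amplitude by a factor proportional to $\ln L$, which we calculate for every $z$.

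## I. Introduction

A random quantum paramagnet contains rare domains that are locally ordered. Their tunnelling energies are exponentially small in their size, and they produce Griffiths singularities in a finite range of parameters [1]. For the random transverse Ising chain, much of what is known about these domains comes from the strong disorder renormalization group (SDRG) [2].

The gap of a long chain is set by its most strongly ordered domain. The SDRG and numerical diagonalization both indicate that the inverse gap follows the Fréchet law for extremes of independent and identically distributed (iid) variables [3,4]. The finite-size corrections are also known for iid variables [5], so they offer a finer test of independence.

Kovács, Pető and Iglói [6] carried out this test numerically. They reported a convergence rate $\ln^\omega L/L$, with $\omega$ between $1.33$ and $1.83$, and a limiting correction function different from the iid one. They attributed the difference to correlations between rare regions (see also Ref. [7]).

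Existing exact results do not decide the matter. For the true gap there are sample-wise bounds [8,10], which do not determine its distribution in the Griffiths phase. The exponent of the density of states has been established rigorously [9], and individual levels of continuum models have been studied by first-passage methods [11]. The SDRG gap is essentially the maximal segment sum of a random walk, whose limit law [12] and finite-size corrections [13] have been obtained by renewal theory. The true gap lacks the exact renewal structure used there.

In this paper we derive the limit law and its corrections for both gaps by a single argument. It builds on the idea of Derrida and Hilhorst of matching two half-line problems [14]. We turn this matching into a convergent multiple-reflection series, so that the second order can be controlled.

Section II defines the model and Sec. III develops the method. The results are stated and proved in Sec. IV and discussed in Sec. V. The Appendix proves three operator estimates.

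## II. Model and known results

We study the open chain

$$
H=-\sum_{i=1}^{L-1}J_i\sigma_i^z\sigma_{i+1}^z-\sum_{i=1}^L h_i\sigma_i^x , \tag{1}
$$

where the $J_i>0$ and the $h_i>0$ form two independent iid sequences. The gap is written as $2\varepsilon_L$, and

$$
S_L(\varepsilon)={\rm Prob}(\varepsilon_L>\varepsilon),\qquad \Gamma=\ln(1/\varepsilon).
$$

Put $j=\ln J$, $k=-\ln h$ and

$$
a(s)=[h^{-s}]_{\rm av},\qquad b(s)=[J^s]_{\rm av},\qquad \phi=ab .
$$

In the paramagnetic Griffiths phase $[\ln J]_{\rm av}<[\ln h]_{\rm av}$, and the dynamical exponent $z=1/\alpha$ is given by the positive root of $\phi(\alpha)=1$ [15]. The corrections will involve the positive numbers

$$
v_-=-\phi'(0),\qquad v_+=\phi'(\alpha),\qquad \frac1{\bar v}=\frac1{v_+}+\frac1{v_-}. \tag{2}
$$

We assume throughout:

**(A)** Each of $j$ and $k$ has a density $p$ such that $e^{sx}p(x)$ is integrable and of bounded variation for all $s$ in an open interval containing $[0,\alpha]$.

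It follows that $sa(s)$ and $sb(s)$ are bounded in a slightly enlarged strip around $0\le{\rm Re}\,s\le\alpha$. Theorem 2 also uses:

**(B)** $z>1/2$. For some $t_2>2\alpha$, the functions $a$ and $b$ continue meromorphically to $\alpha\le{\rm Re}\,s\le t_2$ and are $O(1/|s|)$ at infinity there. The only pole of $a/(1-\phi)$ in this strip is $\alpha$.

In Ref. [6], $J$ is uniform on $(0,1)$ and $h$ is uniform on $(0,h_0)$. This box distribution satisfies both conditions for every $h_0>1$. Indeed, $\phi=h_0^{-s}/(1-s^2)$, so $\alpha<1$, and (A) holds for $|s|<1$. Moreover,

$$
\frac{a}{1-\phi}=\frac{h_0^{-s}}{1-s-B(s)},\qquad B(s)=\frac{h_0^{-s}}{1+s}.
$$

Since $B$ is the Laplace transform of a positive random variable, $1-B$ is strictly concave, with fixed points $0$ and $\alpha$. Hence $|B'(s)|\le|B'(\alpha)|<1$ for ${\rm Re}\,s\ge\alpha$, and there is no second fixed point in that half-plane.

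Our aims are: i) to prove the Fréchet law and find its amplitude; ii) to find the rate and shape of the correction; iii) to isolate the contribution of correlations.

## III. Methods to calculate the gap distribution

### A. The SDRG method

The SDRG repeatedly eliminates the largest parameter. A coupling $J_n$ gives a cluster with field $h_nh_{n+1}/J_n$, and a field $h_n$ gives a coupling $J_{n-1}J_n/h_n$. The last remaining field is $\varepsilon_L$, and (cf. Ref. [8])

$$
\frac1{\varepsilon_L}=\max_{1\le i\le n\le L}\frac{J_i\cdots J_{n-1}}{h_i\cdots h_n}. \tag{3}
$$

To see this, suppose first that a coupling is largest. A segment containing only one of its two sites is improved by adding the other. If a field is largest, a segment ending at its site is improved by dropping that site, or by replacing it if the segment has only one site. All other segments keep their ratio under decimation. The maximum is therefore invariant.

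Let $X_n$ be the logarithm of the maximum over $i$ at fixed $n$. Then $X_1=k_1$ and $X_{n+1}=\max(0,X_n+j_n)+k_{n+1}$.

### B. Free-fermion technique

The exact single-particle energies are twice the singular values of the bidiagonal matrix $\mathbf B$ with diagonal $h_n$ and superdiagonal $J_n$ [16]. Write the pivots of $\mathbf B^T\mathbf B-\varepsilon^2$ as $h_n^2(1-y_n)$. Gaussian elimination gives

$$
y_1=\frac{\varepsilon^2}{h_1^2},\qquad y_{n+1}=\frac1{h_{n+1}^2}\left(\varepsilon^2+\frac{J_n^2y_n}{1-y_n}\right). \tag{4}
$$

By Sylvester's law of inertia, the number of singular values below $\varepsilon$ equals, almost surely, the number of $n\le L$ with $y_n>1$. Up to the first such $n$, set $y_n=\varepsilon^2e^{2X_n}$.

Both methods now lead to the first-passage problem

$$
X_1=k_1,\qquad X_{n+1}=f\big(g(X_n)+j_n\big)+k_{n+1}, \tag{5}
$$

$$
S_L={\rm Prob}(\tau>L),\qquad \tau=\min\{n:X_n\ge\Gamma\}.
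$$

For the SDRG, $f(x)=\max(x,0)$ and $g(x)=x$. For the exact gap,

$$
f(x)=\tfrac12\ln(1+e^{2x}),\qquad g(x)=x-\tfrac12\ln\big(1-e^{2(x-\Gamma)}\big).
$$

Thus $X_n$ is a random walk between a reflecting wall near $0$ and an absorbing wall near $\Gamma$.

### C. Multiple-reflection series

For non-real $s$ we have $|\phi(s)|<\phi({\rm Re}\,s)$, and $\phi\to0$ as $|{\rm Im}\,s|\to\infty$. We can therefore fix $0<\beta<\frac12\min(\alpha,1)$ so that the strip $-\beta\le{\rm Re}\,s\le\alpha+\beta$ is covered by (A) and contains no zero of $1-\phi$ other than $0$ and $\alpha$. If $\alpha<2$, we also require $\alpha+2\beta\le2$. Set

$$
\eta=\beta/4,\qquad \sigma=\alpha-\eta,\qquad t=\alpha+\beta,\qquad \delta=\min(2,\alpha-2\eta).
$$

Then $\sigma+\delta\ge t$ and $2\sigma\ge t$. Fix $R>1$ with $R\phi(\eta)<1$ and $R\phi(\sigma)<1$, and let $|w|\le R$. Constants implied by $O$ and $\lesssim$ do not depend on $\varepsilon$ or $w$. The letter $c$ denotes a positive exponent that may change from line to line.

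We use the derivative $\partial$ and the operators

$$
\mathsf J\psi(x)=[\psi(x+j)]_{\rm av},\qquad \mathsf K\psi(x)=[\psi(x+k)]_{\rm av},\qquad \mathsf Iu(x)=\int_{-\infty}^xu ,
$$

$$
\mathsf Fu(x)=f'(x)\,u(f(x)),\qquad \mathsf G\psi(x)=\mathbf 1_{x<\Gamma}\,\psi(g(x)).
$$

The two walls are described by

$$
\mathcal L=(1-w\mathsf{JFK})^{-1}w\mathsf J(\mathsf F-1),\qquad \mathcal R=\partial\mathsf K(1-w\mathsf{GJK})^{-1},
$$

$$
\lambda(q)=w\int_{-\infty}^0(q+\mathsf K\mathcal Lq)\,dx .
$$

Note that $\mathcal L$ and $\lambda$ do not depend on $\Gamma$. We write $\theta=\mathbf 1_{x\ge0}$ and $r_\Gamma(x)=r(x-\Gamma)$.

Let $(s_1,s_2,s_3)$ be the space with norm $\|u\|_W=\|u/W\|_{L^2}$. Here $W(0)=1$, and $\ln W$ is continuous with slopes $s_1,s_2,s_3$ on $x<0$, $0<x<\Gamma$ and $x>\Gamma$, respectively. Put $H_s=(s,s,s)$. The following lemmas are proved in the Appendix.

**Lemma 1.**

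(a) $\mathsf F$ and $\mathsf G$ have norm at most $1$ on $H_\eta$.

(b) Let $W$ and $W'$ have $s_1=\eta$, let the slopes of $W'$ lie in $[-\beta,t]$, and let $W'\ge e^{-2x}W$ for $x>0$. Then $\|\mathsf J(\mathsf F-1)q\|_{W'}\lesssim\|q\|_W$.

(c) Let $W$ have $s_3\le1$, and let $W'\ge e^{-2(\Gamma-x)_+}W$, with any normalization of the two weights. Then $\|(\mathsf G-1)\psi\|_{W'}\lesssim\|\psi\|_W+\|\psi'\|_W$.

**Lemma 2.** The following maps are bounded uniformly in $\Gamma\ge0$ and are analytic in $w$.

(a) $\mathcal L:(\eta,s_2,s_3)\to(\eta,s_2',s_3')$, if $s_i'\in[\eta,\sigma]$ and $\eta\le s_i\le s_i'+2$. The same holds for $\lambda$ on $(\eta,s_2,s_3)$, if $\eta\le s_i\le\sigma+2$.

(b) $(1-w\mathsf{GJK})^{-1}$ and $\mathcal R$ on $(s_1,s_2,\eta)$, if $s_1,s_2\in[\eta,\sigma]$.

**Lemma 3.** For $w$ in a small fixed disc around $1$, let $s_+(w)$ be the root of $w\phi(s)=1$ near $\alpha$. There is a bounded linear functional $\gamma_w$ on $H_\eta\cap H_t$, analytic in $w$ and independent of $\Gamma$, such that

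$$
\big\|\mathcal Rr_\Gamma-\gamma_w(r)\,\varepsilon^{s_+}e^{s_+x}\big\|_{H_t}\lesssim\varepsilon^t\,\|r\|_{H_\eta\cap H_t}. \tag{6}
$$

Under (B), for $w=1$ and $r=\theta$, one may replace $t$ by some $t_2\in(2\alpha,\sigma+2]$.

These estimates yield the generating function of the gap distribution.

**Proposition.** For small $\varepsilon$, and with $S_0=1$,

$$
\sum_{L\ge0}S_Lw^L=\frac1{1-w+M(w)},\qquad M=\sum_{n\ge0}M^{(n)}, \tag{7}
$$

where

$$
M^{(n)}=\lambda(\mathcal T^n\mathcal R\theta_\Gamma),\qquad \mathcal T=\mathcal R(\mathsf G-1)\mathsf I\mathcal L .
$$

Each $M^{(n)}$ is analytic in $|w|\le R$, and $|M^{(n)}|\lesssim\varepsilon^\sigma({\rm const}\cdot\varepsilon^\delta)^n$.

*Proof.* In $(\eta,\sigma,\eta)$ the norm of $\theta_\Gamma$ is $O(\varepsilon^\sigma)$. Both $\mathcal L$ and $\mathsf I\mathcal L$ map this space boundedly into $(\eta,\sigma-\delta,\eta)$. Apply Lemma 1(c) with $W'$ equal to $\varepsilon^\delta$ times the weight of $(\eta,\sigma,\eta)$, and then Lemma 2(b). This gives $\|\mathcal T\|\lesssim\varepsilon^\delta$ and proves the bounds.

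It is enough to check Eq. (7) for small $w$. Let $\Phi=[w^\tau]_{\rm av}$, and let $\Psi(x)$ be the mean of $w^{\tau-1}$ given $X_1=x$. Then $\Phi=w\mathsf K\Psi(0)$. Also $\Psi=1$ for $x\ge\Gamma$, while

$$
\Psi(x)=w\,[\mathsf K\Psi(f(g(x)+j))]_{\rm av}\qquad(x<\Gamma).
$$

As $f(-\infty)=0$, the function $\Psi_*=(\Psi-\Phi)/(1-\Phi)$ satisfies

$$
\Psi_*=\theta_\Gamma+w\,\mathsf{GIJF}\,\partial\mathsf K\Psi_* . \tag{8}
$$

It is bounded, and it is $O(e^{2\eta x})$ at $-\infty$ because $\mathsf K\Psi$ is bounded and Lipschitz. Hence $\Psi_*\in H_\eta$, where Eq. (8) has a unique solution for small $w$.

Now put

$$
q=\sum_n\mathcal T^n\mathcal R\theta_\Gamma,\qquad u=\mathcal Lq,\qquad \chi=(1-w\mathsf{GJK})^{-1}[\theta_\Gamma+(\mathsf G-1)\mathsf Iu].
$$

Then $\partial\mathsf K\chi=q$, and the definition of $\mathcal L$ gives

$$
w\,\mathsf{IJF}\,\partial\mathsf K(\mathsf Iu+\chi)=\mathsf Iu+w\mathsf{JK}\chi .
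$$

Applying $\mathsf G$ and adding $\theta_\Gamma$ shows that $\mathsf Iu+\chi$ solves Eq. (8). Therefore $M=w\mathsf K\Psi_*(0)=(1-w)\Phi/(1-\Phi)$. Inserting this into $\sum_LS_Lw^L=(1-\Phi)/(1-w)$ gives Eq. (7). ∎

By Rouché's theorem, $1-w+M$ has exactly one zero $w_*$ in $|w|<R$, and it is real by symmetry. Cauchy's formula gives

$$
S_L=\frac{w_*^{-L-1}}{1-M'(w_*)}+O(R^{-L})\equiv e^{-\kappa L+\kappa_{\rm s}}+O(R^{-L}). \tag{9}
$$

Near $w=1$, the function $M$ and its first two derivatives are $O(\varepsilon^\sigma)$. With $m=M(1)$ and $m'=M'(1)$, we obtain

$$
\kappa=m\left(1+m'-\frac m2\right)+O(\varepsilon^{3\sigma}),\qquad \kappa_{\rm s}=m'-m+O(\varepsilon^{2\sigma}). \tag{10}
$$

## IV. Analytical results

### A. The gaps and the Fréchet distribution

Define

$$
C=\frac{a(\alpha)\,d^2}{\alpha v_+},\qquad \rho=C\varepsilon^{1/z}, \tag{11}
$$

where

$$
\begin{aligned}
d&=[(1+U)^{\alpha/2}-U^{\alpha/2}]_{\rm av}, & U&=\sum_{n\ge1}\prod_{i=1}^n(J_i/h_i)^2 &&\text{(exact gap)},\\
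d&=[(1-U^\alpha)_+]_{\rm av}, & U&=\max_{n\ge1}\prod_{i=1}^n(J_i/h_i) &&\text{(SDRG gap)}.
\end{aligned}
$$

Up to an explicit factor, $d$ is the Kesten–Goldie tail amplitude [17]. The square of this amplitude also appears in limit laws for random walks in random environments [18].

**Theorem 1.** For either gap and every $z$,

$$
\sup_{\varepsilon>0}\big|S_L(\varepsilon)-e^{-CL\varepsilon^{1/z}}\big|=O(L^{-c}).
$$

*Proof.* The functional $\lambda$ is bounded on $(\eta,t,t)$, which contains both $H_t$ and $e^{s_+x}$. The Proposition and Lemma 3 give, near $w=1$,

$$
M(w)=A(w)\,\varepsilon^{s_+(w)}+O(\varepsilon^{t}),\qquad A(w)=\gamma_w(\theta)\,\lambda(e^{s_+x}). \tag{12}
$$

We show that $A(1)=C$. Let $X$ have the stationary law of $X\mapsto f(X+j)+k$, obtained by iteration from $-\infty$. Then $U$ is distributed as $e^{2(X+j)}$ for the exact gap and as $e^{X+j}$ for the SDRG gap. For $0<s<\alpha$ we have $\phi(s)<1$, so $[e^{sX}]_{\rm av}$ is finite by subadditivity or Minkowski's inequality. Consequently

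$$
d(s)=[e^{sf(X+j)}-e^{s(X+j)}]_{\rm av}
$$

is finite and continuous near $\alpha$, with $d(\alpha)=d>0$.

Take $w=1$ and $\Gamma=0$. For $x<0$, the conditions $f(y)\ge-x$ and $y+g(x)\ge0$ are equivalent. Hence $\chi(x)={\rm Prob}(f(X+j)\ge-x)$ solves $\chi=\theta+\mathsf{GJK}\chi$ in $H_\eta$, and $\mathcal R\theta$ is the density of $-X$. By stationarity, its Laplace transform is

$$
[e^{sX}]_{\rm av}=\frac{a(s)\,d(s)}{1-\phi(s)}.
$$

By the proof of Lemma 3, $\gamma_1(\theta)$ is minus the residue at $\alpha$. Thus $\gamma_1(\theta)=a(\alpha)d/v_+$.

Next put $\psi=\mathsf I\mathcal Le^{\alpha x}$. Lemma 2 gives $|\psi|\lesssim1+e^{\sigma x}$. Integrating the equation that defines $\mathcal L$ gives

$$
\psi(x)=[\psi(f(x+j)+k)]_{\rm av}+\frac1\alpha[e^{\alpha f(x+j)}-e^{\alpha(x+j)}]_{\rm av}-\lambda(e^{\alpha x}).
$$

Averaging over $x=X$ yields $\lambda(e^{\alpha x})=d/\alpha$. Hence $A(1)=C$.

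Since $s_+'(1)=-1/v_+$, Eq. (12) and Cauchy's estimate give

$$
m=\rho+O(\varepsilon^t),\qquad m'=\rho\left(\frac\Gamma{v_+}+\frac{A'(1)}C\right)+O(\varepsilon^t). \tag{13}
$$

For $\varepsilon$ below a small constant, Eqs. (9) and (10) now imply

$$
|S_L-e^{-L\rho}|\lesssim\varepsilon^\beta(1+L\rho)e^{-L\rho/2}+R^{-L}\lesssim L^{-\beta/\alpha}.
$$

For larger $\varepsilon$, both $S_L$ and $e^{-L\rho}$ are exponentially small in $L$ by monotonicity. ∎

### B. Finite-size corrections to the gap distributions

**Theorem 2.** Assume (B). For either gap there are constants $c_1,c_2$ such that

$$
\boxed{-\ln S_L=\mu+\frac{\mu^2}L\left(\frac z{\bar v}\ln\frac{CL}\mu+c_2\right)-\frac\mu L\left(\frac z{v_+}\ln\frac{CL}\mu+c_1\right)+O(L^{-1-c})} \tag{14}
$$

uniformly for $\mu=CL\varepsilon^{1/z}$ in compact subsets of $(0,\infty)$.

*Proof.* We need $m$ to second order, so we set $w=1$. Now $\delta=\alpha-2\eta$, and the terms with $n\ge2$ in Eq. (7) sum to $O(\varepsilon^{3\alpha-5\eta})=O(\varepsilon^{2\alpha+c})$. The last part of Lemma 3, together with Lemma 2(a), gives $M^{(0)}=\rho+O(\varepsilon^{t_2})$. It remains to evaluate $M^{(1)}$.

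Put $\gamma=\gamma_1(\theta)$ and $u_*=\gamma\mathcal Le^{\alpha x}$. Since $t-2\le-\beta$, the map $\mathcal L$ sends $(\eta,t,t)$ into $H_\eta$. On $H_\eta$, the functional $\lambda\mathcal R(\mathsf G-1)\mathsf I$ has norm $O(\varepsilon^\delta)$, as in the Proposition. Equation (6) therefore gives

$$
M^{(1)}=\varepsilon^\alpha\lambda\big(\mathcal R(\mathsf G-1)\mathsf Iu_*\big)+O(\varepsilon^{2\alpha+\beta/2}). \tag{15}
$$

The function $u_*$ satisfies

$$
(1-\mathsf{JK})u_*=y,\qquad y=\mathsf J(\mathsf F-1)(\mathsf Ku_*+\gamma e^{\alpha x}).
$$

By Lemma 1(b), $y\in(\eta,-\beta,-\beta)=H_\eta\cap H_{-\beta}$. Moreover $y=\partial\mathsf JV$, where

$$
V(x)=\int_x^{f(x)}\big(\mathsf Ku_*(x')+\gamma e^{\alpha x'}\big)\,dx'.
$$

This function is integrable at $+\infty$, and $V(-\infty)=\lambda(\gamma e^{\alpha x})=C$. The splitting (A2) of the Appendix then shows that $\int y\,dx=-C$.

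With $\hat y(s)=\int e^{-sx}y\,dx$, the transform of $\mathsf Iu_*$ is $\hat y(s)/[s(1-\phi(s))]$. Move the inversion line from ${\rm Re}\,s=\eta$ to ${\rm Re}\,s=-\beta$. The only singularity crossed is a double pole at $0$, so

$$
\mathsf Iu_*(x)=-\frac C{v_-}x+{\rm const}+\psi_1(x),\qquad \psi_1,\psi_1'\in H_{-\beta}.
$$

Write $x=\Gamma+(x-\Gamma)$ and use $(\mathsf G-1)1=-\theta_\Gamma$. This gives

$$
(\mathsf G-1)\mathsf Iu_*=\frac{C\Gamma}{v_-}\,\theta_\Gamma+r_\Gamma+\tilde r_\Gamma .
$$

Here $r$ comes from the affine function of $x-\Gamma$ and is independent of $\Gamma$, while $\tilde r$ comes from $\psi_1$. Translate the wall to the origin and apply Lemma 1(c), with outer slopes $-\beta,\eta$ for $W$ and $t,\eta$ for $W'$. It shows that $r\in H_\eta\cap H_t$, and that $\tilde r$ has norm $O(\varepsilon^\beta)$ in this space.

Applying Lemma 3 to the three terms in Eq. (15), we find, for some constant $c_0$,

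$$
m=\rho+\rho^2\left(\frac\Gamma{v_-}+c_0\right)+O(\varepsilon^{2\alpha+c}). \tag{16}
$$

Insert Eqs. (13) and (16) into Eqs. (9) and (10), and use $\Gamma=z\ln(CL/\mu)$. This gives Eq. (14), with $c_1=A'(1)/C-1$ and $c_2=c_0+c_1+\frac12$. ∎

To compare with Ref. [6], we use the first standardisation adopted there. Define $\varepsilon_0$ by $S_L(\varepsilon_0)=1/e$. Let $1/z_L$ be the slope of $\ln(-\ln S_L)$ against $\ln\varepsilon$ at $\varepsilon_0$. We measure the slope across a bin of width $L^{-c/2}$, with $c$ as in Eq. (14), so the remainder need not be differentiated.

With $\ell=(z/\bar v)\ln(CL)+c_2$, Eq. (14) reads

$$
\ln(-\ln S_L)=\ln\mu+\frac1L\left[\mu\Big(\ell-\frac z{\bar v}\ln\mu\Big)+\frac z{v_+}\ln\mu\right]+b_L+O(L^{-1-c}),
$$

where $b_L=O(\ln L/L)$ is independent of $\mu$. At $\varepsilon_0$ we have $\ln\mu=O(\ln L/L)$. The slope there gives

$$
z-z_L=\frac{z^2}{\bar v}\,\frac{\ln(L/L_0)}L+O(L^{-1-c}),\qquad \ln L_0=\frac{\bar v}{v_-}-\frac{\bar vc_2}z-\ln C. \tag{17}
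$$

Subtract the constant and linear terms, and put $\xi=\ln(\varepsilon/\varepsilon_0)/z_L$. For bounded $\xi$, the scaled correction is

$$
\frac{\ln(-\ln S_L)-\xi}{(z-z_L)/z}=\Delta(\xi)+\frac{(\bar v/v_-)\Delta(\xi)-\xi(e^\xi-1)}{\ln(L/L_0)}+O(L^{-c}), \tag{18}
$$

where $\Delta(\xi)=e^\xi-1-\xi$.

For iid variables with a pure power parent, $S_L=(1-\mu/L)^L$. The same steps then give $\Delta(\xi)$ alone, which is the iid shape with correction exponent $-1$ [5]. We reach three conclusions.

i) The exponent is $\omega=1$. For any Fréchet law, $\ln(-\ln S_L)$ is linear in $\ln\varepsilon$, so no other choice of fit parameters removes the term of order $\ln L/L$.

ii) The limiting shape equals the iid shape. A term of a different shape decays only as $1/\ln(L/L_0)$.

iii) The logarithmic terms have the same coefficients for the exact and SDRG gaps. The method enters only through $C$, $c_1$ and $c_2$.

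### C. Comparison with uncorrelated levels

The logarithm in Eq. (14) could in principle come from the density of states rather than from correlations. To decide this, let $N(\varepsilon)$ be the number of singular values below $\varepsilon$ per site of the infinite chain. The next result does not require (B).

**Theorem 3.** For the exact spectrum and every $z$, one has $N(\varepsilon)=C\varepsilon^{1/z}[1+O(\varepsilon^c)]$. Moreover, uniformly for $\nu=LN(\varepsilon)$ in compact subsets of $(0,\infty)$,

$$
-\ln S_L=\nu+\frac{z\ln L}L\left(\frac{\nu^2}{\bar v}-\frac\nu{v_+}\right)+O(1/L). \tag{19}
$$

For $L$ independent levels with the same $N(\varepsilon)$, the result would be $\nu+\nu^2/(2L)+O(L^{-2})$. The term linear in $\nu$ in Eq. (19) is a boundary effect that only rescales $\nu$. The quadratic term is due to correlations, which multiply the iid correction by $(2z/\bar v)\ln L$.

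*Proof.* Let $\tau^*$ be the passage time of Eq. (5) with $J$ and $h$ exchanged. We first show that

$$
\big|1/N-[\tau]_{\rm av}-[\tau^*]_{\rm av}\big|\le1. \tag{20}
$$

Let $(T_1,T_2,\dots)=(h_1,J_1,h_2,\dots)$, and define

$$
Y_0=\infty,\qquad Y_p=(\varepsilon/T_p)^2(1-1/Y_{p-1}).
$$

The odd terms obey Eq. (4), with $Y_{2n-1}=y_n$. The even terms obey the same recursion with $J$ and $h$ exchanged.

Call $p$ a crossing if $Y_p>1$. After a crossing, $0<Y_{p+1}\le(\varepsilon/T_{p+1})^2$. A term in $(0,1)$ is followed by a negative term and then by a positive one. The next crossing therefore has the form $p+2i-1$.

The map in Eq. (4) is increasing on $[0,1)$. Hence $\tau_1\le i\le1+\tau_2$, where $\tau_1$ and $\tau_2$ are the passage times of recursions started afresh at $p+1$ and $p+3$. Each is independent of the past and distributed as $\tau$ for even $p$, and as $\tau^*$ for odd $p$.

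The conditional mean distance between successive odd crossings, measured in sites, is thus within $1$ of $[\tau]_{\rm av}+[\tau^*]_{\rm av}$. The passage times have exponential tails, so the martingale law of large numbers gives Eq. (20).

Next we show that $[\tau^*]_{\rm av}=\Gamma/v_-+O(1)$. The event $\tau^*\le n$ means that the inverse of the exchanged $n\times n$ bidiagonal matrix has norm at least $e^\Gamma$. Its corner entry has modulus $e^{\Sigma_n}$, where

$$
\Sigma_n=-\ln J_1+\sum_{i=2}^n\ln(h_i/J_i).
$$

This walk has drift $v_->0$, a density and exponential moments. Renewal theory [19] gives $\sum_n{\rm Prob}(\Sigma_n<\Gamma)=\Gamma/v_-+O(1)$. It also bounds the mean number of visits to any interval of length $l$ by $O(1+l)$.

Since $\tau^*>n$ implies $\Sigma_n<\Gamma$, it suffices to bound $\sum_n{\rm Prob}(\Sigma_n<\Gamma,\ \tau^*\le n)$. The entry $(1+i,n-i')$ of the inverse has modulus $e^{\Sigma'}$, where $\Sigma'$ is distributed as $\Sigma_{n-i-i'}$. The difference $D=\Sigma_n-\Sigma'$ is a sum of $i+i'$ steps and is independent of $\Sigma'$.

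The norm is at most the sum of the moduli of the entries. On the event considered, some $i,i'$ must therefore satisfy

$$
\Gamma-K_0-(i+i')v_-/2\le\Sigma'<\Gamma-D ,
$$

with a fixed constant $K_0$. This interval has length $l=K_0+(i+i')v_-/2-D$. Summing over $n$ at fixed $i,i'$ gives at most a constant times

$$
[(1+l)\mathbf 1_{l>0}]_{\rm av}\lesssim[e^{sl}]_{\rm av}\lesssim\big(e^{sv_-/2}\phi(s)\big)^{i+i'}.
$$

For small $s>0$ this is summable over $i,i'$, as required.

Finally, Eq. (7) gives $[\tau]_{\rm av}=1/m$. Thus $1/N=1/m+\Gamma/v_-+O(1)$, or

$$
m=N+N^2\big(\Gamma/v_-+O(1)\big).
$$

Together with Eqs. (9), (10) and (13), this proves both statements. ∎

### D. Test for the box distribution

For the SDRG gap with box disorder, all constants are elementary. Here $v_-=\ln h_0$ and $v_+=2\alpha/(1-\alpha^2)-v_-$. The variables $-j$ and $k+v_-$ are unit exponentials.

Write $w\mathsf K\Psi/\Phi=1+(1-w)Z$. The backward equation for $\Psi$ becomes

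$$
1+Z(x)-Z'(x)=w\,[Z((x-v_-+j)_+)]_{\rm av},\qquad Z(0)=0,
$$

for $0<x<\Gamma+v_-$. Since $\mathsf K\Psi(\Gamma+v_-)=1$, we have $M=w/[1+Z(\Gamma+v_-)]$. Continuing the equation to all $x>0$ gives the Laplace transform

$$
\hat Z(s)=-\frac1{s(1-s)(1-w\phi(s))}.
$$

The pole at $s_+$ gives $A(w)=ws_+(1-s_+)h_0^{-s_+}\phi'(s_+)/\phi(s_+)$. At $w=1$, the double pole at $0$ reproduces Eq. (16), with $c_0=\frac12+v_-^{-1}+v_-^{-2}$. Consequently

$$
\begin{aligned}
C&=\alpha(1-\alpha)v_+h_0^{-\alpha},\\
c_1&=\frac1{v_+}\left[v_--\frac1\alpha+\frac1{1-\alpha}-\frac{(1-\alpha)^{-2}+(1+\alpha)^{-2}}{v_+}\right],\\
c_2&=c_1+1+v_-^{-1}+v_-^{-2}.
\end{aligned} \tag{21}
$$

At $h_0=4$, Eq. (17) becomes $L(z-z_L)\simeq1.444\,(\ln L-1.223)$. The table compares this formula with the published SDRG data. No parameter is adjusted.

| $L$ | 32 | 64 | 128 | 256 | 512 |
|---|---|---|---|---|---|
| $L(z-z_L)$ from Eq. (17) | 3.24 | 4.24 | 5.24 | 6.24 | 7.24 |
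| $L(z-z_L)$ from Table I of Ref. [6] | 3.47 | 4.39 | 5.34 | 6.31 | 7.32 |

The published values come from a global fit rather than a local slope, so exact agreement is not expected.

Fitting Eq. (17) by $\ln^\omega L/L$ produces the apparent exponent $\ln L/\ln(L/L_0)$. For $h_0=4,3,2$ we have $\ln L_0=1.22,\ 1.59,\ 2.38$. At $L=256$ the apparent exponents are $1.28$, $1.40$ and $1.75$, close to the reported $1.33$, $1.50$ and $1.83$.

## V. Discussion

We have proved the Fréchet law for the exact gap throughout the paramagnetic Griffiths phase and calculated the corrections to it. The results confirm the central suggestion of Ref. [6], that correlations are visible in the finite-size corrections. They revise two of its extrapolations: the power of the logarithm is universal, and the deviation from the iid shape vanishes as $L\to\infty$. The shapes in Ref. [6] were studied for $L\le128$, where the parameter $1/\ln(L/L_0)$ for the SDRG gap still exceeds $1/4$.

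The coefficients have a simple interpretation. A rare region of energy $\varepsilon$ is a stretch on which $\sum_i\ln(J_i/h_i)$ rises by $\Gamma$, and its typical length is $\Gamma/v_+$. It must fit inside the chain, which gives the term linear in $\nu$ in Eq. (19). A second low-energy level requires the walk to descend by $\Gamma$ first, which takes a further length $\Gamma/v_-$. To this order, the excitations behave as hard rods of length $\Gamma/\bar v$.

Our proofs concern open chains satisfying (A). For the exact gap, $c_1$ and $c_2$ are fixed by the two half-line problems, but we have no elementary formula for them. If (B) fails, $N(\varepsilon)$ may contain corrections larger than those in Eq. (14), while Eq. (19) remains valid. In higher dimensions the excluded-volume picture suggests a correction proportional to the volume fraction occupied by one rare region. Our method does not establish this.

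## Appendix – Estimates for the half-line problems

If the slopes of $\ln W$ lie in $[s,s']$, then $W(x+y)/W(x)\le\max(e^{sy},e^{s'y})$. Minkowski's inequality and (A) give three bounds, all uniform in $\Gamma$:

- $\mathsf J$, $\mathsf K$, $\partial\mathsf J$ and $\partial\mathsf K$ are bounded if the slopes lie in $[-\beta,t]$.
- $\mathsf I$ is bounded if the slopes are at least $\eta$.
- If the slopes lie in $[\eta,\sigma]$, then $\|(\mathsf{JK})^n\|\le\phi(\eta)^n+\phi(\sigma)^n$. Hence $\mathsf D=(1-w\mathsf{JK})^{-1}$ is bounded and analytic in $w$.

*Proof of Lemma 1.* (a) For the SDRG, both operators multiply by an indicator function. For the exact gap, $f'=e^{-2(f(x)-x)}$ and $f(x)\ge x$. Since $\eta\le1$,

$$
f'(x)\,e^{2\eta(f(x)-x)}\le1. \tag{A1}
$$

Substitute $y=f(x)$ in the integral for $\|\mathsf Fu\|^2$. In the integral for $\|\mathsf G\psi\|^2$, substitute $x=g^{-1}(y)=\Gamma-f(\Gamma-y)$. Both claims then follow from Eq. (A1).

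(b) Let $V(x)=\int_x^{f(x)}q$, so that $(\mathsf F-1)q=V'$. Take a smooth step $\zeta$, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. Then

$$
\mathsf J(\mathsf F-1)q=\mathsf J\big((1-\zeta)V\big)'+(\partial\mathsf J)(\zeta V). \tag{A2}
$$

The function $((1-\zeta)V)'$ is supported in $x\le1$ and depends only on $q\mathbf 1_{x\le2}$. It is controlled by (a) and the Cauchy–Schwarz inequality.

For $x\ge0$ we have $0\le f(x)-x\le e^{-2x}/2$, so

$$
|V(x)|^2\le\tfrac12e^{-2x}\int_x^{f(x)}|q|^2 .
$$

At fixed $y$, the set of $x\ge0$ with $x<y<f(x)$ has length $O(e^{-2y})$. Fubini's theorem gives $\|e^{2x}\zeta V\|_W\lesssim\|q\|_W$, which controls the second term.

(c) For $x\le\Gamma-1$, write $(\mathsf G-1)\psi=\int_x^{g(x)}\psi'$. Since $0\le g(x)-x\le e^{-2(\Gamma-x)}$, the last estimate applies again.

For $x>\Gamma-1$, bound $\psi$ and $\mathsf G\psi$ separately. The only nontrivial term, for the exact gap, is

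$$
\int_{\Gamma-1}^\Gamma|\psi(g(x))|^2dx\le\int_{\Gamma-1}^\infty|\psi(y)|^2e^{-2(y-\Gamma)_+}dy\lesssim W(\Gamma)^2\|\psi\|_W^2 .
$$

The last step uses $s_3\le1$. ∎

*Proof of Lemma 2.* By Lemma 1(a), $\mathsf{JFK}$ and $\mathsf{GJK}$ have norm at most $\phi(\eta)$ on $H_\eta$. Both resolvents exist there and are analytic in $w$. We reduce to this case by repeatedly replacing each slope $s$ by $\max(\eta,s-2)$.

(a) Use the identity

$$
(1-w\mathsf{JFK})^{-1}=\mathsf D+(1-w\mathsf{JFK})^{-1}w\mathsf J(\mathsf F-1)\mathsf{KD}.
$$

By Lemma 1(b), the resolvent on the right acts on the space with reduced slopes, which embeds in the original space. Finite induction gives boundedness on $(\eta,s_2',s_3')$, where the operator is defined by extension from the dense subspace $H_\eta$. One more use of Lemma 1(b) gives the claim for $\mathcal L$. The claim for $\lambda$ follows by the Cauchy–Schwarz inequality.

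(b) Normalize the weights at $x=\Gamma$. The original space then embeds, with norm at most $1$, in the space with reduced slopes. The function $\chi=(1-w\mathsf{GJK})^{-1}r$ satisfies

$$
\chi=\mathsf Dy,\qquad y=r+w(\mathsf G-1)\mathsf{JK}\chi . \tag{A3}
$$

If $\chi$ is bounded in the reduced space, Lemma 1(c) bounds $y$, and hence $\chi$, in the original space. Induction and the boundedness of $\partial\mathsf K$ complete the proof. ∎

*Proof of Lemma 3.* Translate the wall to $\Gamma=0$. By Lemma 2(b), $\chi\in H_\eta\cap H_\sigma$. Since $t\le\sigma+2$, Lemma 1(c) shows that $y$ in Eq. (A3) lies in $H_\eta\cap H_t$, with norm $O(\|r\|)$. Its transform $\hat y$ is therefore analytic in $\eta<{\rm Re}\,s<t$ and uniformly square integrable on vertical lines. We have

$$
\widehat{\mathcal Rr}(s)=\frac{s\,a(s)\,\hat y(s)}{1-w\phi(s)}.
$$

For $w$ near $1$, the factor multiplying $\hat y$ has a single pole in the strip, a simple one at $s_+(w)$, and is bounded away from it. Move the inversion line from $\eta$ to $t$. This gives $\gamma_w(r)e^{s_+x}$, where $\gamma_w(r)$ is minus the residue. By Plancherel's theorem, the remainder has norm $O(\|r\|)$ in $H_t$. Translating back multiplies the pole term by $\varepsilon^{s_+}$ and the norm of the remainder by $\varepsilon^t$.

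Under (B) we have $2\alpha<\sigma+2$, so $t_2$ can be decreased to lie in $(2\alpha,\sigma+2]$. For $r=\theta$ we then have $y\in H_\eta\cap H_{t_2}$. At $w=1$, condition (B) allows the same shift up to $t_2$. ∎
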